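\documentclass[aps,prd,reprint,floatfix,nofootinbib]{revtex4-2}

\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\ip}[2]{\left(#1,#2\right)}
\newcommand{\Th}{T_h}
\newcommand{\nB}{n_{\rm B}}
\newcommand{\nh}{\hat{\bm n}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{Sharp Composition and Momentum Bounds for Thermally Relaxed Axion Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A bath that damps an axion condensate has little freedom in the momenta it populates. We bound the momentum dependence of thermal relaxation for all local, causal, linear transport baths with a bounded ratio of reactive to dissipative response. The known sum rule between coherent power and Bose occupation of one mode extends to inequalities between any two modes. For a derivatively coupled axion, the attenuation of the condensate sets a sharp lower bound on the occupation at every momentum. With Onsager reciprocity we classify the possible rates and obtain optimal upper and lower bounds on every increasing kinematic moment at fixed abundance. The ordering depends on the coupling. A density coupling gives a relic no hotter than Bose equilibrium, whereas a derivative coupling gives one no colder, with mean momentum between $2.70$ and $4.91$ times the bath temperature. For exponential memory, spatial response lowers the production rate by at most the factor $25/27$. A recently proposed cold axion spectrum lies outside these bounds.
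\end{abstract}

\maketitle

\section{Introduction}

Friction on an axion condensate probes a plasma at zero momentum, while particle production probes it on the light cone. The first determines how much misalignment survives. The second determines the number and velocities of the particles that replace it. Predicting the relic requires a relation between these two regions of the bath response.

Gauge friction can delay or damp coherent oscillations~\cite{Choi,Papageorgiou}, and the associated noise builds a thermal population~\cite{Cao}. Khan \textit{et al.} bounded the covariance of a mode through the damping of that same mode, and stressed that homogeneous friction does not determine the relic integral~\cite{Khan}. For the QCD plasma, Bouzoud \textit{et al.} computed the hard thermal loop rate between zero momentum and the light cone and combined it with lattice input into an estimate of the production rate~\cite{Bouzoud}.

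Our starting point is the work of Gurmani \textit{et al.}~\cite{Gurmani}. For a mode with momentum $x$ in units of the bath temperature, they obtained
\begin{equation}
\frac{n_x}{\nB(x)}+C_x=1,
\label{eqSource}
\end{equation}
where $n_x$ is the stochastic occupation, $\nB(x)=(e^x-1)^{-1}$, and $C_x$ is the retained fraction of coherent power. They also showed that a rate decreasing with $x$ gives a relic no hotter than Bose equilibrium. The decrease was supplied by two chosen form factors. Equation~\eqref{eqSource} does not connect the condensate to the modes that carry the abundance, and the ordering does not limit how cold the relic can be.

We derive the momentum dependence from the equations of motion of the bath, allowing any number of bath variables and any collision operator with the structure specified below. Equation~\eqref{eqSource} becomes the diagonal case of a relation between two momenta, and a second inequality ties every mode of an axion to its condensate. For reciprocal baths, the monotonicity assumed in Ref.~\cite{Gurmani} is proved for density couplings and is reversed for derivative couplings. In both cases the kinematic ordering is replaced by optimal bounds on both sides.

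Several tools come from other fields. The symmetric form of relativistic transport and its purely relaxational spectrum in moving frames are developed in Refs.~\cite{GAH,Gavassino}. At zero wavenumber, detailed balance is known to make hopping conductivities increase with frequency~\cite{Kimball}, and power spectra of Markov processes obey related bounds~\cite{Dechant}. Our treatment of static friction uses the projection method for effective diffusion~\cite{Kipnis,Avellaneda}, and our moment comparisons use the crossing criterion of Ref.~\cite{Karlin}. The contributions of this paper are the sharp bounds on the light cone rate and the composition and kinematic laws that follow from them.

\section{Bath realization}
\label{secBath}

Let $\Psi(t,\bm r)$ collect the departures of the bath from equilibrium. It takes values in a real Hilbert space $\mathcal H$, normalized so that the free energy density is $\|\Psi\|^2/2$. The thermodynamic forces $X$ of the dissipative channels take values in a second real Hilbert space $\mathcal R$. Either space may have infinite dimension. A canonically normalized field $\phi$ drives the bath through
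\begin{align}
(\partial_t+\bm V\!\cdot\!\nabla)\Psi
&=-B^*MX+\partial_t\left(\psi\phi+j^\mu\partial_\mu\phi\right),
\nonumber\\
X&=B\Psi-c\,\dot\phi,
\qquad M=1+\Omega,
\label{eqBath}
\end{align}
with real vectors $\psi,j^\mu\in\mathcal H$ and $c\in\mathcal R$. The channel fluxes are $MX$, and the heat production per unit volume is $\|X\|^2$. Rates are measured in an arbitrary fixed unit.

We make four assumptions. First, the velocity operators $V_i$ are symmetric and causal, $\|\nh\cdot\bm V\|\leq1$ for every unit vector $\nh$. Second, $B$ is a closed, densely defined operator from $\mathcal H$ to $\mathcal R$, and $\Omega$ is antisymmetric with
\begin{equation}
\|\Omega\|\leq Q,
\qquad
\kappa\equiv\sqrt{1+Q^2}.
\label{eqQuality}
\end{equation}
Third, no undamped excitation travels at the speed of light, in the sense that
\begin{equation}
\|B\Psi\|^2+\ip{\Psi}{(1-\nh\cdot\bm V)\Psi}\geq\epsilon\|\Psi\|^2
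\label{eqCoercive}
\end{equation}
for some $\epsilon>0$. This is automatic when the maximal speed is below one, and it permits conserved charges. Fourth, the dissipation of a plane wave is independent of its direction.

The quality factor $Q$ compares reactive with dissipative response. We call a bath \emph{reciprocal} when $Q=0$. Its collision operator $B^*B$ is then an arbitrary nonnegative self-adjoint operator. This is the structure of linearized relativistic kinetic theory and of Israel--Stewart theory~\cite{GAH,Gavassino}.

A \emph{density coupling} has $c=j^\mu=0$. The vector $\psi$ describes the shift of quasiparticle energies caused by a constant $\phi$. A \emph{derivative coupling} has $\psi=0$. It describes an axion whose constant shifts leave those energies unchanged, with $j^\mu$ representing a current coupling and $c$ the bias of anomalous reactions.

Three examples fix the interpretation. One variable with $B^2=1/\tau_c$ and a density coupling gives the exponential memory used in Ref.~\cite{Gurmani}. An axial charge relaxed by sphalerons and chirality flips~\cite{McLerran} has $B=(\sqrt{\lambda_s},\sqrt{\lambda_f})^T$ and $c\propto(1,0)^T$, so it is reciprocal with a derivative coupling. The same classification applies to B\"odeker's nonlinear Langevin theory of soft gauge fields~\cite{Bodeker}, with a lattice regulator and with the spatial variation of $\phi$ neglected. The appendix gives this identification.

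The class is defined by a local free energy and finite $Q$. It excludes undamped resonances, and we do not establish that a Yang--Mills plasma belongs to it at momenta of order $g^2T$ and above. All results below apply in the momentum band described by Eq.~\eqref{eqBath}.

\section{Relaxation rates}
\label{secRates}

Take $\dot\phi=\exp[-i\omega(t-v\,\nh\cdot\bm r)]$ with $\omega>0$ and $v=k/\omega\in[0,1]$. Equation~\eqref{eqBath} becomes
\begin{equation}
B^*MX-i\omega D\Psi=\psi-i\omega j,
\qquad X=B\Psi-c,
\label{eqWave}
\end{equation}
where
\begin{equation}
D=1-v\,\nh\cdot\bm V\geq0,
\qquad j=j^0-v\,\nh\cdot\bm j.
\end{equation}
The damping rate is the mean dissipated power divided by the mean of $\dot\phi^2$. Hence
\begin{equation}
\Upsilon(\omega,k)=\|X\|^2,
\qquad
\Gamma(k)\equiv\Upsilon(k,k).
\label{eqRate}
\end{equation}
Neither $D$ nor $j$ changes along a ray of fixed $v$. Spatial and temporal response therefore enter through the single parameter $\omega$ and cannot be assigned independent form factors.

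Along every ray, including the light cone, the rate either vanishes identically or satisfies
\begin{equation}
s_-\leq\frac{\dd\ln\Upsilon(\omega,v\omega)}{\dd\ln\omega}\leq s_+,
\label{eqSlope}
\end{equation}
with the exponents in Table~\ref{tabSlopes}. None of these exponents can be improved, for any $Q$. The appendix derives this and the remaining results of the section.

\begin{table}[t]
\caption{Optimal exponents $(s_-,s_+)$. Simultaneous density and derivative couplings are treated only for reciprocal baths.}
\label{tabSlopes}
\begin{ruledtabular}
\begin{tabular}{lcc}
Coupling & General $Q$ & $Q=0$\\
\colrule
Derivative & $(1-\kappa,\ 1+\kappa)$ & $(0,2)$\\
Density & $(-1-\kappa,\ -1+\kappa)$ & $(-2,0)$\\
Both & & $(-2,2)$
\end{tabular}
\end{ruledtabular}
\end{table}

Suppose that $\psi\in\ran B^*$, so that the field sources no conserved charge. This includes every derivative coupling. The limit $\omega\to0$ is then the same on all rays and equals the friction $\Upsilon_0$ of a slowly moving condensate. For a derivative coupling,
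\begin{equation}
\Upsilon(\omega,k)\geq\frac{\Upsilon_0}{1+Q^2},
\qquad 0\leq k\leq\omega.
\label{eqFloor}
\end{equation}
The constant is optimal for every $Q$. The bound holds on any mass shell and contains no correlation length or correlation time.

Reciprocal baths admit a complete classification. There are finite positive measures $\sigma_\pm$ on $[0,1]$ such that
\begin{equation}
\Gamma(k)=\int\frac{\dd\sigma_+(u)+k^2\,\dd\sigma_-(u)}{u^2+k^2(1-u)^2}.
\label{eqRepresentation}
\end{equation}
The density coupling generates $\sigma_+$ and the derivative coupling generates $\sigma_-$, without interference. Conversely, every function of this form is a pointwise limit of rates of baths with finitely many variables. Density couplings thus superpose the profiles $1/(\lambda^2+k^2)$. Derivative couplings superpose $k^2/(\lambda^2+k^2)$, the shape familiar from multiple scattering suppression of axion emission~\cite{Raffelt}.

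Causality further restricts a reciprocal density coupling in terms of its homogeneous response. Define the memory kernel and the mean memory time by
\begin{equation}
K(t)=\ip{\psi}{e^{-B^*Bt}\psi},
\qquad
\tau_c=\frac{\int_0^\infty tK\,\dd t}{\int_0^\infty K\,\dd t},
\label{eqMemory}
\end{equation}
and assume that both integrals converge. Then
\begin{equation}
\frac{\Gamma(k)}{\Upsilon_0}\geq h(k\tau_c),
\quad
h(z)=
\begin{cases}
1-z/2,& z\leq1,\\
(1+z^2)^{-1},& z\geq1,
\end{cases}
\label{eqMemoryBound}
\end{equation}
and equality is attained at each prescribed $z$. For exponential memory, write $\Gamma=\Upsilon_0S_s(k)/(1+k^2\tau_c^2)$ as in Ref.~\cite{Gurmani}. The spatial factor obeys
\begin{equation}
S_s(k)\geq\frac{25}{27},
\qquad
S_s(k)\geq1\quad\text{for }k\tau_c\geq1.
\label{eqSpatial}
\end{equation}

The factors $e^{-k^2\ell^2}$ and $(1+k^2\ell^2)^{-2}$ of Ref.~\cite{Gurmani} violate Eq.~\eqref{eqSpatial}. For a derivative coupling, Eq.~\eqref{eqFloor} excludes both at every finite $Q$. For a density coupling, Eq.~\eqref{eqSlope} excludes the first at every finite $Q$ and requires $Q\geq\sqrt{24}$ for the second, whose rate has asymptotic slope $-6$.

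\section{Phase space composition}
\label{secComposition}

We use the cosmological setting of Ref.~\cite{Gurmani}. The bath temperature satisfies $a\Th={\rm constant}$, the modes are relativistic and weakly damped, and $x=k/\Th$ is conserved. To leading order in the coupling of $\phi$, and to all orders in the internal couplings of the bath, the occupation obeys $\dot n_x=\Gamma(\nB-n_x)$~\cite{BSW}. Coherent power decays at the same rate. For vanishing initial occupation,
\begin{equation}
1-\frac{n_x}{\nB}=C_x=e^{-\tau_x},
\qquad
\tau_x=\int\Gamma(x\Th;t)\,\dd t.
\label{eqDepth}
\end{equation}
The bath operators may change arbitrarily over cosmological times, provided that the type of coupling and the bound $Q$ are retained. We take $0<\tau_x<\infty$.

For two positive momenta $x$ and $y$, let $\rho_+$ and $\rho_-$ be the larger and smaller of $(x/y)^{s_-}$ and $(x/y)^{s_+}$. Integrating Eq.~\eqref{eqSlope} over momentum and then over time gives $\rho_-\tau_y\leq\tau_x\leq\rho_+\tau_y$. Therefore
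\begin{equation}
\boxed{
\frac{n_x}{\nB(x)}+C_y^{\,\rho_+}\leq1\leq\frac{n_x}{\nB(x)}+C_y^{\,\rho_-}
}.
\label{eqTwoMode}
\end{equation}
Setting $y=x$ returns Eq.~\eqref{eqSource}. For $y\neq x$, the attenuation of one mode confines the entire stochastic spectrum. The exponents are optimal for every pair of momenta when $Q=0$, and to first order in $x-y$ when $Q>0$.

For the condensate, define
\begin{equation}
C_0=e^{-\tau_0},
\qquad
\tau_0=\int\Upsilon_0\,\dd t.
\end{equation}
When the condensate moves slowly compared with the bath, it obeys $\ddot\phi+(3H+\Upsilon_0)\dot\phi+\partial_\phi\mathcal V=0$. The flow of $(\phi,a^3\dot\phi)$ has divergence $-\Upsilon_0$, so $C_0$ is its Jacobian for any potential $\mathcal V(\phi,t)$. For weakly damped harmonic motion, $C_0$ is the retained fraction of coherent power. For a derivative coupling, Eq.~\eqref{eqFloor} gives $\tau_x\geq\tau_0/\kappa^2$ and hence
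\begin{equation}
\boxed{
\frac{n_x}{\nB(x)}+C_0^{\,1/(1+Q^2)}\geq1
}
\label{eqCondensate}
\end{equation}
at every momentum, with an optimal exponent. A reciprocal bath that removes $99\%$ of the coherent power of an axion fills every mode in the band to at least $99\%$ of its Bose occupation.

\section{Abundance and free streaming}
\label{secAbundance}

Let the band be $0<x<\Lambda$, neglecting the phase space of superhorizon modes. The choice $\Lambda=\infty$ corresponds to Ref.~\cite{Gurmani}, where one response model is used at all momenta. Denote by $\avg{\cdot}_{\rm B}$ the normalized average with weight $x^2\nB\,\dd x$ on the band. The filling fraction and the relic averages are
\begin{equation}
r=\avg{R}_{\rm B},
\quad
\avg{F}=\frac{\avg{FR}_{\rm B}}{r},
\quad
R_x=1-e^{-\tau_x}.
\end{equation}

For each real $s$, exactly one $\alpha>0$ gives the depth $\alpha x^s$ the filling $r$. Write $\avg{F}_{s,r}$ for the corresponding average. Every nondecreasing $F$ with $\avg{|F|}_{\rm B}<\infty$ satisfies
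\begin{equation}
\avg{F}_{s_-,r}\leq\avg{F}\leq\avg{F}_{s_+,r}.
\label{eqOrdering}
\end{equation}
The case $s=0$ has the Bose shape, so reciprocal baths give
\begin{align}
\avg{F}_{-2,r}&\leq\avg{F}\leq\avg{F}_{\rm B}
&&\text{(density)},
\label{eqDensityOrder}\\
\avg{F}_{\rm B}&\leq\avg{F}\leq\avg{F}_{2,r}
&&\text{(derivative)}.
\label{eqAxionOrder}
\end{align}
All four bounds are optimal for every $r$ and $F$. The upper bound in Eq.~\eqref{eqDensityOrder} is the ordering of Ref.~\cite{Gurmani}, now obtained without a form factor. If $\tau_0$ is also specified, with $\psi\in\ran B^*$, the two power laws are replaced by
\begin{equation}
\tau_x^{\rm cold}=\frac{\tau_0}{1+\alpha x^2},
\qquad
\tau_x^{\rm hot}=\tau_0+\alpha x^2,
\label{eqRefined}
\end{equation}
respectively, where $\alpha$ again reproduces $r$. These bounds are optimal at fixed $(\tau_0,r)$. The comoving distance traveled by a particle increases with $x$, so each inequality also bounds the free streaming length at fixed mass and bath temperature.

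For $\Lambda=\infty$ the mean momentum has explicit limits. A reciprocal derivative coupling gives
\begin{equation}
2.70\simeq\frac{3\zeta(4)}{\zeta(3)}
\leq\avg{x}\leq
\frac{5\zeta(6)}{\zeta(5)}\simeq4.91.
\label{eqAxionMean}
\end{equation}
For any coupling to a reciprocal bath, and any $b\in(0,1]$ with $b^2L(b)\leq2\zeta(3)r$,
\begin{equation}
\avg{x}\geq\frac{\pi^2/6-2b/3}{L(b)},
\qquad
L(b)=\ln\frac1b+\frac{1+b}{2}.
\label{eqColdLimit}
\end{equation}
As $r\to0$, the infimum over these baths is
\begin{equation}
\inf\avg{x}=\frac{\pi^2}{3\ln(1/r)}\,[1+o(1)].
\label{eqColdAsymptotic}
\end{equation}
Reducing the yield can thus cool the relic only logarithmically.

The yield is $Y=rY_{\rm B}$. With $\xi=\Th/T$ and the visible entropy count $g_{*s}$ evaluated at a common time,
\begin{equation}
Y_{\rm B}=\frac{45\zeta(3)\xi^3}{2\pi^4g_{*s}},
\qquad
m_{\rm B}=\frac{\rho_{\rm DM}/s_0}{Y_{\rm B}}.
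\end{equation}
For a derivative coupling, Eq.~\eqref{eqCondensate} confines the mass at which the stochastic population supplies the dark matter,
\begin{equation}
m_{\rm B}\leq m_a^{\rm DM}\leq\frac{m_{\rm B}}{1-C_0^{\,1/(1+Q^2)}}.
\label{eqMassWindow}
\end{equation}
Strong damping of the condensate fixes this mass without further information about the bath.

The benchmark of Ref.~\cite{Gurmani} illustrates the size of these restrictions. Its initial ratio is $\xi=0.25$. Taking $g_{*s}=106.75$ and $\rho_{\rm DM}/s_0=0.437\ {\rm eV}$ gives $Y_{\rm B}=4.06\times10^{-5}$ and $m_{\rm B}=10.8\ {\rm keV}$. The reported yields, $1.50\times10^{-6}$ and $1.59\times10^{-6}$, correspond to $r=0.037$ and $0.039$. Equation~\eqref{eqColdLimit} with $b=0.19$ then requires $\avg{x}>0.67$. The reported means, $0.353$ and $0.333$, are about half of this limit and cannot arise from any reciprocal bath.

The same benchmark has final amplitudes $5.33\times10^{-8}$ with friction and $1.38\times10^{-2}$ without it. Reading their squared ratio as $C_0$ gives the estimate $\tau_0\simeq25$. A derivative coupling could combine this depth with the reported yield only for $Q\gtrsim25$. In a reciprocal bath, Eq.~\eqref{eqMassWindow} instead selects a Bose relic of mass $10.8\ {\rm keV}$, and the proposed mass of $283\ {\rm keV}$ gives about $26$ times the observed density. Overproduction persists if Eq.~\eqref{eqBath} is trusted only for $x<1$. Since $\int_0^1x^2\nB\,\dd x\geq1/3$, those modes alone give more than three times the observed density.

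\section{Conclusion}

Local transport dynamics restricts the momentum dependence of thermal relaxation through the type of coupling and one quality factor. The sum rule for a single mode then extends to all pairs of modes. For a derivatively coupled axion, the friction that erases the condensate also guarantees particle production throughout the transport band.

With reciprocity, the allowed range of every increasing kinematic moment at fixed abundance is determined exactly. A relic colder than equilibrium requires a density coupling, and its mean momentum falls at most logarithmically with the yield. A cold spectrum for a derivatively coupled axion therefore requires reactive bath dynamics or physics outside Eq.~\eqref{eqBath}. Whether comparable inequalities hold at all momenta in a full gauge plasma remains open.

\appendix

\section{Derivations}
\label{appDerivations}

\emph{Plane wave solution.}
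Complexify both spaces and interpret Eq.~\eqref{eqWave} weakly on $\dom B$. The quadratic form
\begin{equation}
q(\Phi)=\ip{B\Phi}{MB\Phi}-i\omega\ip{\Phi}{D\Phi}
\end{equation}
has real part $\|B\Phi\|^2$. The term containing $\Omega$ is imaginary and has modulus at most $Q\|B\Phi\|^2$. Thus
\begin{equation}
\|B\Phi\|^2+\omega\ip{\Phi}{D\Phi}\leq(2+Q)|q(\Phi)|.
\label{eqForm}
\end{equation}
The left side controls $\|B\Phi\|^2+\|\Phi\|^2$, by Eq.~\eqref{eqCoercive} for $v=1$ and by $D\geq1-v$ otherwise. The Lax--Milgram lemma therefore gives a bounded inverse
\begin{equation}
G=(B^*MB-i\omega D)^{-1}
\end{equation}
from the dual of $\dom B$ to $\dom B$. It is analytic in $\omega>0$ by the resolvent expansion.

For any channel vector $y$, put $\Phi=GB^*y$. The real part of $q(\Phi)=\ip{B\Phi}{y}$ reads $\|B\Phi\|^2=\re\ip{B\Phi}{y}$, which is equivalent to $\|2B\Phi-y\|=\|y\|$. Consequently
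\begin{equation}
S=2BGB^*-1
\label{eqIsometry}
\end{equation}
is an isometry, and $\|BGB^*\|\leq1$.

\emph{Slope bounds.}
Let a prime denote $\omega\partial_\omega$ at fixed $v$ and $\nh$. Differentiating Eq.~\eqref{eqWave} and using it once more gives
\begin{equation}
G^{-1}\Psi'=i\omega(D\Psi-j)=B^*MX-\psi,
\end{equation}
so that
\begin{equation}
X'=\tfrac12(1+S)MX-BG\psi.
\end{equation}
The vector $BG\psi$ vanishes for a derivative coupling and equals $X$ for a density coupling. Since $\re\ip{X}{MX}=\|X\|^2$,
\begin{equation}
\Upsilon'=\pm\Upsilon+\re\ip{X}{SMX},
\end{equation}
with the upper sign for the derivative coupling. Antisymmetry gives $\|MX\|^2=\|X\|^2+\|\Omega X\|^2\leq\kappa^2\|X\|^2$. Hence $|\Upsilon'\mp\Upsilon|\leq\kappa\Upsilon$. This proves the first two rows of Table~\ref{tabSlopes}. By Gr\"onwall's inequality, a rate that vanishes at one point vanishes on the whole ray.

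For optimality at $Q>0$, take $\mathcal H=\mathcal R=\mathbb R^2$, $\bm V=0$, $B={\rm diag}(\sqrt{\lambda_1},\sqrt{\lambda_2})$, $\psi=B^*(1,0)^T$, and
\begin{equation}
M=\begin{pmatrix}1&Q\\-Q&1\end{pmatrix}.
\label{eqTwoChannel}
\end{equation}
With $z_i=\omega/\lambda_i$, inversion gives
\begin{equation}
\Upsilon=\frac{\kappa^2+z_2^2}{(\kappa^2-z_1z_2)^2+(z_1+z_2)^2}.
\end{equation}
Choose $z_2=\kappa$ and $z_1=\kappa(\kappa\mp1)/(\kappa\pm1)$. Then $z_1+z_2=\pm(\kappa^2-z_1z_2)=2\kappa^2/(\kappa\pm1)$, and the logarithmic slope is
\begin{equation}
\pm\frac{2z_1z_2}{z_1+z_2}=-1\pm\kappa.
\end{equation}
Using the same vector as $j^0$ in place of $\psi$ multiplies the rate by $\omega^2$ and gives the slopes $1\pm\kappa$. Optimality at $Q=0$ follows from Eq.~\eqref{eqElementary} below.

\emph{Static friction and the rate floor.}
Set $\psi=0$ and $\mathcal R_1=\overline{\ran B}$. The Lax--Milgram lemma on $\mathcal R_1$ gives a unique $X_0\in-c+\mathcal R_1$ with $MX_0\perp\mathcal R_1$. This vector is independent of the ray. Choose $\chi\in\dom B$ so that $e=B\chi-c-X_0$ is arbitrarily small. Solving Eq.~\eqref{eqWave} for $\Psi-\chi$ yields
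\begin{equation}
X-X_0=(1-BGB^*M)e+i\omega BG(D\chi-j).
\end{equation}
The first term has norm at most $(1+\kappa)\|e\|$. For fixed $f\in\mathcal H$ and $\omega\leq1$, Eq.~\eqref{eqForm} with $\Phi=Gf$ gives $\|\Phi\|=O(\omega^{-1})$ and then $\|B\Phi\|=O(\omega^{-1/2})$. The second term therefore vanishes as $\omega\to0$. It follows that $X\to X_0$ on every ray and $\Upsilon_0=\|X_0\|^2$.

A density source $\psi=B^*w$ produces $BGB^*w$. This differs by the constant $M^{-1}w$ from the response to $c=M^{-1}w$. Its static limit is therefore also independent of the ray, and linearity extends the statement to simultaneous couplings.

For $\psi=0$ and any frequency, $X-X_0\in\mathcal R_1$. Hence
\begin{align}
\|X_0\|^2&=\re\ip{MX_0}{X_0}=\re\ip{MX_0}{X}
\nonumber\\
&\leq\kappa\|X_0\|\,\|X\|,
\end{align}
which proves Eq.~\eqref{eqFloor}. For optimality take $\mathcal H=\mathbb R$, $\bm V=0$, $B\Psi=(\Psi,0)^T$, $c=(0,1)^T$, $j^\mu=0$, and $M$ from Eq.~\eqref{eqTwoChannel}. The rate $1+Q^2/(1+\omega^2)$ runs from $\kappa^2$ to $1$.

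\emph{Reciprocal rates.}
Let $Q=0$ and define the bounded real operators
\begin{equation}
Z=(B^*B+D)^{-1/2},\quad U=BZ,\quad W=UU^*.
\end{equation}
They satisfy $U^*U+ZDZ=1$, so $0\leq W\leq1$. With $g(u)=[u-i\omega(1-u)]^{-1}$, one has $G=Zg(U^*U)Z$. The identity $Ug(U^*U)=g(W)U$ gives $BG=g(W)UZ$ and $BGB^*=g(W)W$. Therefore
\begin{gather}
X=g(W)(b_++i\omega b_-),\\
b_+=UZ\psi,
\qquad
b_-=(1-W)c-UZj.
\nonumber
\end{gather}
The vectors $b_\pm$ are real and $|g|^2(W)$ is real and symmetric, so the cross terms in $\|X\|^2$ cancel. Equation~\eqref{eqRepresentation} follows, with $\sigma_\pm$ the spectral measures of $b_\pm$ for $W$. Each integrand has logarithmic slope in $[-2,2]$, which proves the last row of Table~\ref{tabSlopes}.

A single variable with $\bm V=0$, $c=0$, and $B=\sqrt\lambda$ gives
\begin{equation}
\Gamma(k)=\frac{\lambda\,[\psi^2+(j^0)^2k^2]}{\lambda^2+k^2}.
\label{eqElementary}
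\end{equation}
Rates add under direct sums of baths. Approximating $\sigma_\pm$ by finite sums of point masses in $(0,1)$ proves the converse. In particular, sending $\lambda$ to zero or infinity with rescaled couplings produces $k^{-2}$ and $k^0$ from $\psi$, and $k^0$ and $k^2$ from $j^0$. Taking $\lambda\propto\Th$ transfers these shapes to $\tau_x$.

\emph{Memory bound.}
For a reciprocal density coupling with $\psi=B^*w$, one has $b_+=Ww$. Let $\nu$ be the spectral measure of $w$ on $0<u\leq1$, expressed in the variable $\theta=(1-u)/u\geq0$. Then
\begin{equation}
\Gamma(k)=\int\frac{\dd\nu(\theta)}{1+k^2\theta^2},
\qquad
\int\dd\nu=\Upsilon_0.
\label{eqMixture}
\end{equation}
By the spectral theorem, convergence in Eq.~\eqref{eqMemory} means that $\psi=B^*B\chi$ with $\chi\perp\ker B$. It also gives $\Upsilon_0=\|B\chi\|^2$ and $\Upsilon_0\tau_c=\|\chi\|^2$. Take $w=B\chi=Uy$, where $y=Z^{-1}\chi$. The spectral measure of $w$ for $W$ is $u$ times that of $y$ for $U^*U$, so
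\begin{equation}
\int\theta\,\dd\nu\leq\ip{y}{(1-U^*U)y}=\ip{\chi}{D\chi}.
\end{equation}
Average the measures for $\nh$ and $-\nh$. Isotropy leaves $\Gamma$ unchanged, and the velocity term cancels. The normalized averaged measure thus has mean at most $\tau_c$.

The function $h$ is convex and decreasing on $[0,\infty)$. It lies below $(1+z^2)^{-1}$ because
\begin{equation}
(1+z^2)(1-z/2)=1-\tfrac12z(1-z)^2.
\label{eqCubic}
\end{equation}
Jensen's inequality proves Eq.~\eqref{eqMemoryBound}. On $[0,1]$, the minimum of Eq.~\eqref{eqCubic} is $25/27$ at $z=1/3$, which gives Eq.~\eqref{eqSpatial}.

One variable with $B^2=1/\tau_c$ attains the bound for $z\geq1$. For $z<1$, consider the isotropic causal bath
\begin{align}
\partial_t\Psi_0+\nabla\cdot\bm\Psi&=-\Psi_0/\tau_c+\psi\dot\phi,
\nonumber\\
\partial_t\bm\Psi+\nabla\Psi_0&=-\bm\Psi/\tau_1.
\end{align}
Its homogeneous memory is exponential, and its light cone rate is
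\begin{equation}
\frac{\Gamma(k)}{\Upsilon_0}=
\frac{1+k^2\tau_1(\tau_c+\tau_1)}{1+k^2(\tau_c+\tau_1)^2}.
\end{equation}
The choice $\tau_c+\tau_1=1/k$ gives $1-k\tau_c/2$.

\emph{Kinematic bounds.}
Consider two profiles $R$ and $\tilde R$ with fillings $r$ and $\tilde r$. Suppose that $\Delta=R/r-\tilde R/\tilde r$ is nonpositive below some $x_*$ and nonnegative above it. Since $\avg{\Delta}_{\rm B}=0$,
\begin{equation}
\avg{F\Delta}_{\rm B}=\avg{[F-F(x_*)]\Delta}_{\rm B}\geq0
\label{eqCrossing}
\end{equation}
for nondecreasing $F$. If $\Delta$ has only one sign, it vanishes and the averages agree. The crossing condition holds in particular when $R/\tilde R$ is nondecreasing. At equal filling, $\Delta$ has the sign of $\tau_x-\tilde\tau_x$.

Equation~\eqref{eqSlope} makes $\tau_x/x^{s_-}$ nondecreasing and $\tau_x/x^{s_+}$ nonincreasing. Applying Eq.~\eqref{eqCrossing} to the two power laws proves Eq.~\eqref{eqOrdering}. For $Q=0$, these power laws are limits of Eq.~\eqref{eqElementary}, with the coupling adjusted to keep $r$ fixed. Dominated convergence, using $R\leq1$, establishes optimality.

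For the refinement at fixed $\tau_0$, time integration of Eq.~\eqref{eqMixture} gives $\tau_x=\int\dd\mu(\beta)/(1+\beta x^2)$, where $\mu$ is a positive measure on $\beta\geq0$ with mass $\tau_0$. Then
\begin{equation}
\frac{(1+\alpha x^2)^2}{x^2}\,(\tau_x-\tau_x^{\rm cold})
=\int(\alpha-\beta)\frac{1+\alpha x^2}{1+\beta x^2}\,\dd\mu.
\end{equation}
The derivative of the right side with respect to $x^2$ is $\int(\alpha-\beta)^2(1+\beta x^2)^{-2}\dd\mu\geq0$, so Eq.~\eqref{eqCrossing} applies. For a derivative coupling, Eq.~\eqref{eqRepresentation} gives $\Upsilon_0=\sigma_-(\{0\})$ and shows that $(\tau_x-\tau_0)/x^2$ is nonincreasing. This is the crossing condition for $\tau_x^{\rm hot}$.

One variable attains $\tau_x^{\rm cold}$. A channel with $B^*c=0$, combined with the $k^2$ limit of Eq.~\eqref{eqElementary}, approaches $\tau_x^{\rm hot}$. The Bose ends at fixed $(\tau_0,r)$ are approached by adding to a constant depth one elementary profile of fixed height whose width $\lambda/\Th$ tends to zero.

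The ratio $(1-e^{-\alpha x^2})/x^2$ decreases with $x$. Hence $\avg{x}_{2,r}$ is at most the mean for the weight $x^4\nB$, namely $5\zeta(6)/\zeta(5)$, and tends to it as $r\to0$. This proves Eq.~\eqref{eqAxionMean}.

For any reciprocal bath, the logarithmic slope of $R$ is that of $\tau$ multiplied by $\tau/(e^\tau-1)\in(0,1)$. Thus $x^2R_x$ is nondecreasing. Define $R^{(b)}=\min(1,b^2/x^2)$. The inequalities $x\nB\leq1$ and $1-e^{-b}\geq be^{-b/2}$ give
\begin{align}
\int_0^\infty x^2\nB R^{(b)}\dd x
&\leq\frac{b^2}{2}-b^2\ln(1-e^{-b})
\nonumber\\
&\leq b^2L(b),
\\
\int_0^\infty x^3\nB R^{(b)}\dd x
&=\frac{\pi^2b^2}{6}-\int_0^b(b^2-x^2)x\nB\,\dd x
\nonumber\\
&\geq b^2\left(\frac{\pi^2}{6}-\frac{2b}{3}\right).
\end{align}
If $b^2L(b)\leq2\zeta(3)r$, the parameter $b_*$ for which $R^{(b_*)}$ has filling $r$ satisfies $b_*\geq b$. The difference $R-R^{(b_*)}$ is nonpositive up to $b_*$, and its product with $x^2$ is nondecreasing beyond $b_*$. The ratio $R^{(b_*)}/R^{(b)}$ is also nondecreasing. Two applications of Eq.~\eqref{eqCrossing} prove Eq.~\eqref{eqColdLimit}.

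For small $r$, the choice $b^2=r/\ln(1/r)$ is admissible and gives the lower bound in Eq.~\eqref{eqColdAsymptotic}. The depth $\alpha/x^2$ has $\int x^3\nB R\,\dd x\leq\pi^2\alpha/6$ and $2\zeta(3)r\sim(\alpha/2)\ln(1/\alpha)$, with the logarithm coming from $\sqrt\alpha<x<1$. Since $\ln(1/\alpha)\sim\ln(1/r)$, it supplies the matching upper bound.

\emph{Soft gauge fields.}
On a finite lattice, B\"odeker's theory is an overdamped diffusion of the gauge configuration $A$ with mobility $1/\sigma_c$, where $\sigma_c$ is the color conductivity. A homogeneous axion adds a force $\dot\phi\,f(A)$ proportional to the color magnetic field. Write the configuration probability as $P_{\rm eq}(1+\Psi/\sqrt{\Th})$. To first order, its current is
\begin{equation}
J=\frac{P_{\rm eq}}{\sigma_c}\left(\dot\phi\,f-\sqrt{\Th}\,\nabla_A\Psi\right).
\end{equation}
Let $\mathcal H$ and $\mathcal R$ be the functions and vector fields that are square integrable with weight $P_{\rm eq}$. Probability conservation is then Eq.~\eqref{eqBath} with $B=\sqrt{\Th/\sigma_c}\,\nabla_A$, $c=f/\sqrt{\sigma_c}$, and vanishing $\bm V$, $\Omega$, $\psi$, and $j^\mu$. The linearization is in $\dot\phi$ only, so the gauge self-interactions are retained.

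\end{document}
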